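# Uniform Interpolation within Decidable Fixpoint Logics without a Width Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unary negation fixpoint logic lacks uniform interpolation, and its uniform interpolants need not even be definable in least fixpoint logic. We show that they all lie in a decidable extension that is closed under negation and fixpoints and has effective uniform interpolation itself. The same holds for guarded negation fixpoint logic if guard relations are never forgotten. Without this proviso, no decidable extension of the guarded fragment has uniform interpolation. The proof replaces bounded-width tree codes by trees of arbitrary finite structures, which we analyse using the dual Ramsey theorem.

## 1. Introduction

A *uniform interpolant* of a sentence $\phi$ for a subsignature $\sigma'$ is a $\sigma'$-sentence that follows from $\phi$ and entails every consequence of $\phi$ that shares only symbols of $\sigma'$ with $\phi$. It is what remains of $\phi$ when the other symbols are forgotten. In the modal $\mu$-calculus, entailment is decidable and uniform interpolants can be computed [DH00].

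For unary negation fixpoint logic (UNFP) [tCS13] and guarded negation fixpoint logic (GNFP) [BtCS15], the known results bound the *width*, that is, the number of free variables in subformulas. For each $k$, the fragment $\mathrm{UNFP}^k$ has uniform interpolation [BtCV15]. The fragment $\mathrm{GNFP}^k$ has *uniform modal interpolation*, the variant in which guard relations are kept [BBV19].

The bound cannot simply be dropped. Forgetting the colours in a sentence describing a proper 3-colouring leaves a definition of 3-colourability on finite graphs, which least fixpoint logic cannot provide. Benedikt, Bourhis and Vanden Boom proved this and asked whether the uniform interpolants of UNFP lie in some larger logic that is still tame [BBV19, Section 6.2].

We answer this question positively, with a logic that also contains its own interpolants. The logic $\mathrm{UNFP}^+$ extends UNFP by two constructs, both allowed only in subformulas that are preserved under homomorphisms: universal quantification over sets, and a finite form of coinduction. Our main theorem is that $\mathrm{UNFP}^+$ is effectively closed under bisimulation quantifiers (Theorem 3.1). Hence it is decidable and has effective uniform interpolation (Theorem 3.2).

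We then obtain a decidable extension of GNFP with effective uniform modal interpolation (Theorem 7.1). The restriction to the modal variant is necessary: there is a single guarded first-order sentence whose uniform interpolant belongs to no decidable extension of the guarded fragment (Theorem 7.2).

The usual method translates a formula to a tree automaton, applies projection, and translates back. Without a width bound there is no finite alphabet of tree codes. We work instead with trees whose nodes are arbitrary finite structures. Projection then requires us to define, inside the logic, the homomorphic images of the structures that satisfy one homomorphism-preserved property and violate another. This closure theorem (Proposition 5.2) is the centre of the proof.

### Related work

Our starting point is [BtCV15, BBV19]. The use of bisimulation quantifiers follows [DH00], their use for guarded logics is due to [DL15], and a coalgebraic treatment appears in [MSV15]. The bisimulation we use, and the amalgam built from it, come from [tCS13]. Our summaries of loops adapt the simulation of two-way automata in [Var98].

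The homomorphism-preserved part of $\mathrm{UNFP}^+$ contains the complements of MMSNP problems [FV98], which are known to be closely related to querying unary negation ontologies [BtCLW14]. It also contains nested monadically defined queries [RK13]. Fixpoints with parameters were combined with guarded negation in [BBV16].

Homomorphism-closed MSO properties are known to be described by $\omega$-categorical templates [BKR21]. We need more, namely computable templates with a Ramsey property, and ours are iterated ordered Boolean powers of finite structures. The canonisation argument is that of [BPT13], which was applied to containment for guarded monotone SNP in [BPR23].

Jung et al. [JLMSW17] showed that no decidable extension of the guarded fragment has *computable* uniform interpolants. Theorem 7.2 uses private guards much as they do, and removes the computability assumption.

### Organization

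Section 2 defines the logic. Section 3 states the main theorem and derives interpolation from it. Section 4 translates between formulas and templates, Section 5 proves the closure theorem, and Section 6 proves the main theorem. Section 7 treats guarded negation, and Section 8 concludes.

## 2. Preliminaries

Signatures are finite and relational, with positive arities. Structures are nonempty and may be infinite. We use the same letter for a structure and its domain.

### 2.1. Queries and constraints

*Queries* are generated by the grammar
$$\psi ::= \top \mid \bot \mid R\bar x \mid x=y \mid Xx \mid \neg Xx \mid \psi\wedge\psi \mid \psi\vee\psi \mid \exists x\,\psi \mid \forall X\,\psi \mid [\mathbf{fin}_{X,y}\,\psi](x).$$
Here $X$ is a set variable, and in the last construct $\neg X$ may not occur. That construct says that $x$ belongs to a *finite* set $X$ such that $\psi(X,y)$ holds for all $y\in X$. Other free variables act as parameters. A *constraint* is the negation of a query.

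**Lemma 2.1.** *Regard each free set literal of a query as a unary relation.*

1. *Queries are preserved under homomorphisms.*
2. *A query that holds in $A$ holds in some finite substructure containing the values of its element variables.*

*Proof.* We use induction; only two cases need comment.

For $\forall X$, part 1 follows by pulling sets back. For part 2, each $X\subseteq A$ has a finite witness $F_X$, which also serves every set agreeing with $X$ on $F_X$. By compactness of $2^A$, finitely many witnesses suffice, and we take their union.

For $\mathbf{fin}$, take the image of the finite set in part 1, and the union of the witnesses for its members in part 2. ∎

Thus a constraint holds if and only if it holds in all finite substructures containing its parameters.

Queries are closed under substituting queries for positive set variables. They are closed under least fixpoints, since
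$$[\mathbf{lfp}_{X,y}\,\psi](x)\ \equiv\ \forall X\,\big(Xx\vee\exists y\,(\psi\wedge\neg Xy)\big).$$
On finite structures $\mathbf{fin}$ is the greatest fixpoint. So *on finite structures, both queries and constraints are closed under nested monadic fixpoints with parameters*.

### 2.2. The logic

Formulas of $\mathrm{UNFP}^+$ have at most one free element variable and are generated by
$$\phi ::= Zx \mid \neg\phi \mid [\mathbf{lfp}_{Z,x}\,\phi](x) \mid \psi[\phi_1/X_1,\dots,\phi_n/X_n].$$
Here $Z$ is positive in the fixpoint, and $\psi$ is a query with at most one free element variable and with free set variables $X_1,\dots,X_n$. Allowing only positive existential first-order queries gives UNFP.

For example, non-3-colourability is expressed by the query stating that for all sets $X_1,X_2,X_3$ there is an uncovered vertex or an edge inside some $X_i$.

### 2.3. Games

A *system* consists of a finite set $Q$ of states, priorities $\Omega:Q\to\mathbb N$, and formulas $\delta_q(x)$ that are positive in the set variables $(Z_p)_{p\in Q}$. We identify a valuation of these variables with a set $N\subseteq A\times Q$.

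In the game of the system on $A$, at position $(a,q)$, Eve chooses $N$ with $A,N\models\delta_q(a)$, and Adam chooses the next position from $N$. A player who cannot move loses. Eve wins an infinite play if the largest priority seen infinitely often is even.

We use the following standard facts [AN01, Wal02, Tho97]. These games are positionally determined. Their winning regions are nested fixpoints of the $\delta_q$, and every nested fixpoint formula arises from such a game. If moves emit letters and the objective is $\omega$-regular, a product with a deterministic parity automaton gives a system again. Consequently, the following hold effectively.

- **(G1)** Every $\mathrm{UNFP}^+$ formula is equivalent to a system in which each $\delta_q$ is a query or a constraint.
- **(G2)** If each $\delta_q$ is a positive Boolean combination of queries and constraints, the winning regions are definable in $\mathrm{UNFP}^+$.
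- **(G3)** If all $\delta_q$ are queries, possibly with parameters, the winning regions on finite structures are definable by queries. The same holds for constraints.

### 2.4. Bisimulations

A *$\sigma$-bisimulation* between $A$ and $B$ is a nonempty relation ${\sim}\subseteq A\times B$ with the following property and its mirror image. If $a\sim b$ and $D\ni a$ is a finite substructure of $A$, there is a $\sigma$-homomorphism $g:D\to B$ with $g(a)=b$ and $v\sim g(v)$ for all $v\in D$. The size of $D$ is not bounded.

**Lemma 2.2.**

1. *Formulas of $\mathrm{UNFP}^+[\sigma]$ are invariant under $\sigma$-bisimulation.*
2. *Let $A$ be a $\sigma''$-structure and $B$ a $\sigma$-structure, and suppose they are $(\sigma\cap\sigma'')$-bisimilar. Then some structure is both $\sigma''$-bisimilar to $A$ and $\sigma$-bisimilar to $B$.*

*Proof.* Part 1 is an induction on formulas, using Lemma 2.1 for queries and induction on stages for fixpoints.

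For part 2, take the bisimulation as the domain. A relation holds of a tuple of pairs if it holds in each of $A$ and $B$ that interprets it. Both projections are homomorphisms. A finite substructure of $A$ lifts by $v\mapsto(v,g(v))$, and likewise for $B$. So the graphs of the projections are bisimulations. ∎

## 3. Interpolation via bisimulation quantifiers

**Theorem 3.1.** *Given a sentence $\phi\in\mathrm{UNFP}^+[\sigma]$ and $\sigma'\subseteq\sigma$, one can compute a sentence $\theta\in\mathrm{UNFP}^+[\sigma']$ that holds in exactly the structures that are $\sigma'$-bisimilar to a model of $\phi$.*

The proof occupies Sections 4–6. We first record its consequences.

**Theorem 3.2.** *Satisfiability for $\mathrm{UNFP}^+$ is decidable, and $\mathrm{UNFP}^+$ has effective uniform interpolation. In particular, it contains a uniform interpolant of every UNFP sentence for every subsignature.*

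*Proof.* Let $\theta$ be given by Theorem 3.1. Clearly $\phi\models\theta$. Suppose $\phi\models\psi$, where $\psi$ has signature $\sigma''$ and $\sigma\cap\sigma''\subseteq\sigma'$. Enlarge $\sigma''$ so that it contains $\sigma'$. If $A\models\theta$, then Lemma 2.2 gives a model of $\phi$ that is $\sigma''$-bisimilar to $A$. This model satisfies $\psi$, and hence so does $A$.

Over the empty signature all structures are bisimilar. So to test $\phi$ for satisfiability, take $\sigma'=\emptyset$ and evaluate $\theta$ in the one-element structure. ∎

It follows that we can decide whether $\phi_1$ entails all $\mathrm{UNFP}^+[\sigma']$-consequences of $\phi_2$, by testing whether $\phi_1$ entails the interpolant of $\phi_2$. Thus conservative extensions are decidable in $\mathrm{UNFP}^+$.

## 4. Constraints and templates

### 4.1. Type systems

A *type system* $K$ assigns to each finite set $I$ a finite nonempty set $K(I)$ of *types*. To each map $f:I\to J$ it assigns, functorially, a restriction $t\mapsto tf$ from $K(J)$ to $K(I)$. We write $t(\bar v)$ for the restriction of $t$ along a tuple $\bar v$, and $K(n)$ for $K([n])$, where $[n]=\{1,\dots,n\}$.

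We consider only type systems built by the following constructions.

- *Colours:* $K(I)=C^I$ for a finite nonempty set $C$.
- *Product:* $(K_1\times K_2)(I)=K_1(I)\times K_2(I)$.
- *Sequences:* $K^*(I)$ consists of the nonempty repetition-free sequences over $K(I)$. To restrict a sequence, restrict its entries and then *reduce* it, keeping only first occurrences.

These type systems are computable, and $K(\emptyset)$ is always a singleton.

**Lemma 4.1 (Amalgamation).** *Let $f:C\to I$ and $f':C\to J$ have pushout $g:I\to P$, $g':J\to P$. If $t\in K(I)$ and $t'\in K(J)$ satisfy $tf=t'f'$, then some $s\in K(P)$ satisfies $sg=t$ and $sg'=t'$.*

*Proof.* Colours and products are immediate. For sequences, let $tf=t'f'=(c_1,\dots,c_l)$. Let $u_p$ and $u'_p$ be the first entries of $t$ and $t'$ that restrict to $c_p$. For $p=1,\dots,l$ in turn, list the following pairs:

- the pair $(u_p,u'_p)$;
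- in order, each entry of $t$ after $u_p$ and before $u_{p+1}$ (if that exists), paired with the $u'_j$ that has the same restriction;
- the corresponding entries of $t'$, paired in the same way with some $u_j$.

In the last two items we always have $j\le p$. So the two projections of the list reduce to $t$ and $t'$. Amalgamate each pair by induction, and reduce. ∎

A surjection $[m]\to[n]$ is *rigid* if the first occurrences of $1,\dots,n$ come in that order. We use the dual Ramsey theorem of Graham and Rothschild [GR71]:

> For $l\le n$ and any number of colours there is $m$ such that, for every colouring of the rigid surjections $[m]\to[l]$, there is a rigid surjection $\pi:[m]\to[n]$ such that all $\rho\pi$, with $\rho:[n]\to[l]$ rigid, have the same colour.

A word is its reduction composed with a rigid surjection. Applying the theorem once for each $l$ therefore gives the following.

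**(GR)** For a finite alphabet $\Sigma$, a length $n$ and a number of colours, there is $m$ such that every colouring of $\Sigma^m$ admits a rigid surjection $\pi:[m]\to[n]$ for which the colour of $u\pi$ depends only on the reduction of $u\in\Sigma^n$.

**Lemma 4.2 (Ramsey).** *Given $t\in K(I)$ and numbers $k,c$, there are a finite set $J$ and $s\in K(J)$ with the following property. For every $c$-colouring $\chi$ of $J^k$ there is $f:I\to J$ such that $sf=t$ and $\chi(f\bar y)$ depends only on $t(\bar y)$, for $\bar y\in I^k$.*

*Proof.* For colours, take $J=C$, let $s$ be the identity, and let $f=t$.

For a product with $t=(t_1,t_2)$, choose $(J_1,s_1)$ for $t_1$ and $c^{|K_2(k)|}$ colours. Then choose $(J_2,s_2)$ for $t_2$ and $c^{|J_1|^k}$ colours. Let $J=J_1\times J_2$, with $s$ pulled back from $s_1$ and $s_2$. Given $\chi$, first obtain $f_2$ for the colouring $\bar y\mapsto\chi(\cdot,\bar y)$. Next obtain $f_1$ for the colouring that assigns to $\bar x$ the function $t_2(\bar y)\mapsto\chi(\bar x,f_2\bar y)$. Put $f=(f_1,f_2)$.

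For sequences, let $t=(t_1,\dots,t_n)$, and take $m$ from (GR) for $\Sigma=K(k)$. By amalgamation over $\emptyset$, some $t^+\in K(I\times[n])$ restricts to $t_j$ on each $I\times\{j\}$. Let $I'=(I\times[n])^m$, and let $T\in K^m(I')$ have as its $i$-th component the restriction of $t^+$ along the $i$-th projection. The product case gives $S\in K^m(J)$ for $T$. Let $s$ be the reduction of $S$.

Given $\chi$, we obtain $f':I'\to J$ such that $Sf'=T$ and $\chi f'$ factors through a colouring of $\Sigma^m$. Take $\pi$ from (GR), and put $g(y)=((y,\pi(i)))_{i\le m}$. Then $Tg=(t_{\pi(i)})_{i\le m}$, which reduces to $t$. The colour of $f'g\bar y$ depends only on the reduction of $(t_1(\bar y),\dots,t_n(\bar y))$, which is $t(\bar y)$. So $f=f'g$ works. ∎

**Lemma 4.3.** *There is a countable set $M$, with types $\mathrm{tp}(\bar b)$ for its finite tuples that are compatible with restriction, such that:*

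1. *every type extending $\mathrm{tp}(\bar b)$ is realised by an extension of $\bar b$;*
2. *$b=b'$ if and only if $\mathrm{tp}(b,b')=\mathrm{tp}(b,b)$;*
3. *for every $\bar b$ and every finite colouring $\chi$ of $M^k$, there is a colouring $\chi'$ such that $\chi'(\bar y)$ depends only on $\mathrm{tp}(\bar b,\bar y)$, and on each finite $F\supseteq\bar b$ we have $\chi'=\chi e$ for some type-preserving $e:F\to M$ fixing $\bar b$.*

*Proof.* A chain of amalgamations gives part 1. If $\mathrm{tp}(b,b')=\mathrm{tp}(b,b)$, then Lemma 4.1, applied along $[2]\to[1]$, shows that $b$ and $b'$ are interchangeable in every tuple. Identifying all such pairs gives part 2.

For each $\bar c$ of the same type as $\bar b$, parts 1 and 2 give a type-preserving map $\alpha_{\bar c}:M\to M$ sending $\bar c$ to $\bar b$. Colour $(\bar c,\bar y)$ by $\chi(\alpha_{\bar c}\bar y)$, and colour other tuples arbitrarily. Given $F$, Lemma 4.2 and part 1 give a type-preserving $e_0:F\to M$ on whose image this colour depends only on types.

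Put $e=\alpha_{e_0\bar b}\,e_0$. Then $e$ fixes $\bar b$, and $\chi(e\bar y)$ depends only on $\mathrm{tp}(\bar b,\bar y)$. There are finitely many colourings of these types, so one of them works for cofinally many $F$. ∎

### 4.2. Templates

A *template* for a signature consists of a type system $K$, a set $U\subseteq K(1)$, and a set $R^K\subseteq K(r)$ for each $r$-ary symbol $R$. It also interprets an extra binary symbol $\approx$.

The set $U$ and the interpretations of unary symbols are arbitrary. All other interpretations must be built by the following rules.

- *Colours:* the sets $R^K$ are arbitrary, and $\approx$ is full.
- *Product:* a type belongs to a relation if both components do.
- *Choice:* the type system is the product of $K_1$, $K_2$ and the colours $\{1,2\}$. A type belongs to a relation if all its positions have the same colour $i$ and its $i$-th component belongs to that relation.
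- *Sequences:* a type belongs to a relation if all its entries do.

A *solution* of a finite structure $D$ is a type $t\in K(D)$ such that $t(v)\in U$ and $t(v,w)\in{\approx^K}$ for all $v,w\in D$, and $t(\bar v)\in R^K$ for every fact $R\bar v$ of $D$.

By induction, $\approx$ induces an equivalence relation on the positions of any type. Hence, by Lemma 4.1, if two structures share exactly one element and have solutions with the same 1-type there, then these solutions extend to a solution of the union.

**Lemma 4.4 (Fwd).** *For every query $\psi$ one can compute a template such that $\psi$ fails in a finite structure $D$ if and only if $D$ has a solution. Here $D$ is expanded by a predicate $P_x=\{x\}$ for each free element variable $x$, and by a predicate for each free set literal of $\psi$.*

*Proof.* We use induction on $\psi$, assuming that bound variables are distinct.

*Atoms and literals.* The colours are the sets of variables of the atom, and $P_x$ requires a colour containing $x$. For $Rx_1\dots x_r$, exclude from $R^K$ the tuples $(c_1,\dots,c_r)$ with $x_i\in c_i$ for all $i$. Set literals are treated as unary relations. For $x=y$, exclude from $U$ the colours containing both variables. For $\top$ take $U=\emptyset$, and for $\bot$ impose nothing.

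*Connectives.* Use product for $\vee$ and choice for $\wedge$. The unary conditions are those of both components in the first case, and those of the chosen component in the second.

*The case $\forall X\psi'$.* Take the product of the template $K$ for $\psi'$ with the colours $\{0,1\}$. In $U$, require the condition for $X$ when the colour is $1$, and the condition for $\neg X$ when it is $0$.

*The case $\exists x\psi'$.* Use $K^*$. Impose the unary conditions of $K$, other than $P_x$, on all entries. In $U$, also require that some entry lies in $P_x^K$. A solution is then a list of solutions that together refute $\psi'$ at every value of $x$.

*The case $[\mathbf{fin}_{X,y}\psi'](x)$.* Use $(K\times\{0,1\})^*$. Impose the unary conditions of $K$, other than $X$ and $P_y$, on all entries. Call an entry $(s,i)$ of a 1-type *refuting* if $s\in P_y^K$. In $U$, require that each entry with $i=1$ has $s\in X^K$, and that each entry with $i=0$ is preceded by a refuting entry. In $P_x$, also require a refuting entry. These conditions are unaffected by reduction.

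Suppose $x$ is outside the greatest fixpoint. Then there are elements $u_1,\dots,u_n$ with $u_n=x$ such that $\psi'(X_j,u_j)$ fails, where $X_j=D\setminus\{u_1,\dots,u_{j-1}\}$. Pair a solution witnessing the $j$-th failure with the characteristic function of $X_j$. The reduced list of these pairs is a solution.

Conversely, let $((t_j,X_j))_j$ be a solution. By induction on $j$, the greatest fixpoint is contained in $X_j$, and therefore excludes every $v$ with $t_j(v)\in P_y^K$. In particular it excludes $x$. ∎

**Lemma 4.5 (Bwd).** *For every template one can compute a constraint, positive in set variables $(L_s)_{s\in K(1)}$, that holds in a finite structure $D$ if and only if $D$ has a solution $t$ with $v\in L_{t(v)}$ for all $v$.*

*Proof.* Guess a 1-type $s(v)$ for each $v$ using existential set quantifiers, and check $v\in L_{s(v)}$ and all unary conditions. It remains to say that some type has exactly these 1-types and satisfies the non-unary conditions. We do this by induction on the template.

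For colours the condition is universal first-order. For a product it is a conjunction. For a choice it is a disjunction over the common colour $i$; the unused component can always be supplied by amalgamation over $\emptyset$.

For sequences, write $s(v)=(c^v_1,\dots,c^v_{l(v)})$. Let $Y$ be the least set of pairs $(v,j)$ closed under the following rule. Add $(v,j)$ if there is a solution $t$ for the inner template with $t(v)=c^v_j$, such that for every $w$ we have $t(w)=c^w_i$ for some $i$ with $(w,1),\dots,(w,i-1)\in Y$. By induction, $Y$ is a simultaneous least fixpoint of constraints with parameters, and so it is defined by constraints.

The required type exists if and only if $Y$ contains all pairs $(v,j)$ with $j\le l(v)$. Indeed, given the type, its successive entries put all these pairs into $Y$. Conversely, list the solutions used by the rule in the order of the stages. At each $w$, every letter of $s(w)$ then occurs, no other letter occurs, and the first occurrences are in the right order. ∎

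## 5. Homomorphism closure

### 5.1. Evaluating queries in a product

Fix $K$ and $M$ as in Lemma 4.3. Suppose that for every $r$-ary symbol $R$ of some signature, and every $t\in K(1+r)$, we are given a query $\alpha_{R,t}(x_1,\dots,x_r)$. For a finite structure $G$ and $b_0\in M$, define a structure $H$ on $G\times M$ by
$$H\models R((g_1,c_1),\dots,(g_r,c_r))\iff G\models\alpha_{R,\mathrm{tp}(b_0,\bar c)}(\bar g).$$

**Lemma 5.1.** *Given a query $\psi(x)$ without free set variables and $t\in K(1)$, one can compute a query $\psi^t(x)$ such that, whenever $\mathrm{tp}(b_0)=t$,*
$$H\models\psi((g,b_0))\iff G\models\psi^t(g).$$
*Set variables that occur only positively in the $\alpha_{R,t}$ occur only positively in $\psi^t$.*

*Proof.* We prove a more general statement by induction. Let $\bar b$ list the $M$-components of all element variables in scope, starting with $b_0$, and let $t=\mathrm{tp}(\bar b)$.

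Call a relation on $H$ *$\bar b$-invariant* if it depends only on the $G$-components of its arguments and on the type of their $M$-components together with $\bar b$. A $\bar b$-invariant set is coded by sets $X_s\subseteq G$, one for each extension $s$ of $t$ by one element. We construct $\psi^t$ so that it expresses $\psi$ whenever the free set variables denote $\bar b$-invariant sets, given by their codes. Positive variables will remain positive.

Atoms translate directly, using Lemma 4.3(2) for equality. The translation commutes with $\wedge$ and $\vee$. We translate $\exists y\,\psi$ as $\bigvee_s\exists y\,\psi^s$, where $s$ ranges over the one-element extensions of $t$ and the codes are reindexed by restriction.

In the remaining cases we use the following observation. Let $e:F\to M$ preserve types and fix $\bar b$. Then $\mathrm{id}\times e$ fixes the parameters and preserves the relations of $H$, the $\bar b$-invariant sets, and their complements. Also, since $G$ is finite, Lemma 4.3(3) applies to relations on $H$.

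*Set quantifiers.* We translate $\forall X\psi$ as $\forall(X_s)_s\,\psi^t$. We must show that if some $X$ falsifies $\psi$, then so does an invariant set. Let $X'$ be the invariant set obtained from $X$ by Lemma 4.3(3). If $\psi(X')$ held, it would hold in some finite $G\times F$. Applying the corresponding map $\mathrm{id}\times e$ would then give $\psi(X)$.

*Finite coinduction.* Consider $[\mathbf{fin}_{X,y}\psi](x)$, and let $u\in H$ be the value of $x$. Let $T_1$ and $T_2$ be the sets of extensions of $t$ by one and by two elements.

We define a game on $G\times T_1$. At $(g,s)$, Eve chooses a code $(X_r)_r$, indexed by the $r\in T_2$ that extend $s$, which satisfies $\psi^s$ at $y=g$. Adam chooses $r$ and $g'\in X_r$. The move emits $r$ and leads to $(g',s')$, where $s'$ is the restriction of $r$ to $\bar b$ and the last element. Play starts at the position corresponding to $u$.

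Call a nonempty word $r_1\dots r_n$ *closed* if there are $c_0,\dots,c_n\in M$ with $c_n=c_0$ and $\mathrm{tp}(\bar b,c_{i-1},c_i)=r_i$ for all $i$. The set $C$ of closed words is effectively regular, since an automaton can guess the successive types $\mathrm{tp}(\bar b,c_0,c_i)$. Eve wins an infinite play if it emits a word in $T_2^*C^\omega$. By (G3), her winning region is defined by a query. It suffices to show that she wins if and only if $u$ lies in a finite set $X$ with $\psi(X,v)$ for all $v\in X$.

Suppose such an $X$ exists. Eve keeps an element $(g,c)\in X$ that realises the current position. She plays the least $(\bar b,c)$-invariant set containing $X$. After Adam's move she selects a new element of $X$ that realises it. Some element is selected infinitely often, so she wins.

Suppose no such $X$ exists. Take any finite subset of $H$ containing $u$, and successively delete elements at which $\psi$, evaluated in $H$ with the current set as $X$, fails. Eventually $u$ is deleted. Record the deleted elements and their order, and take an ultrafilter limit over the finite subsets. With Lemma 2.1, this gives a set $V\ni u$ and a strict partial order $\prec$ on $V$ such that
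$$H\not\models\psi\big(H\setminus\{w:w\prec v\},\,v\big)\qquad\text{for all }v\in V.\tag{1}$$
Apply Lemma 4.3(3) to $V$ and $\prec$ together. The resulting invariant relations still form a strict partial order on a set containing $u$. They still satisfy (1), since a finite witness to a violation could be transported by $\mathrm{id}\times e$. So we may assume that $V$ and $\prec$ are $\bar b$-invariant.

By (1), at a position realised by $v\in V$, any set that Eve may choose contains some $w\prec v$. Adam chooses such a $w$. Suppose the emitted word lies in $T_2^*C^\omega$. Two of the factor boundaries have the same $G$-component. By Lemma 4.3(1), all the factors between them can be realised as closed paths from one element of $M$. By invariance this yields a $\prec$-cycle, which is impossible. So Adam wins. ∎

### 5.2. The closure theorem

Fix a finite set of labels. A *labelled structure* is a finite $\sigma$-structure $D$ with a labelling $\lambda$ of its elements. Formulas access $\lambda$ through unary relation symbols.

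**Proposition 5.2.** *Let $\psi(x)$ be a query and $\chi(x)$ a constraint on labelled structures, both without free set variables, and let $\sigma'\subseteq\sigma$. One can compute a query over $\sigma'$, positive in set variables $Z_\ell$ indexed by the labels, that holds at $a\in A$ if and only if there are*

- *a labelled structure $(D,\lambda)$ and $r\in D$ satisfying $\psi(r)\wedge\chi(r)$, and*
- *a $\sigma'$-homomorphism $h:D\to A$ with $h(r)=a$ and $h(v)\in Z_{\lambda(v)}$ for all $v$.*

*Proof.* Both sides hold in $A$ if and only if they hold in some finite substructure. So we may assume $A$ is finite.

Take the template for $\chi$ from Lemma 4.4, and form its product with the set of labels as colours. In $U$, require that an element of colour $\ell$ satisfies the condition for the symbol $\ell$. Call this template $K$. The solutions of a $\sigma$-structure with $P_x=\{r\}$ now yield exactly the labellings that satisfy $\chi(r)$. Write $\lambda(c)$ for the label of $c\in M$.

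Let $b_0\in M$ have type $t\in U\cap P_x^K$. Call $(g,c)\in A\times M$ *good* if $\mathrm{tp}(c)\in U$, $c\approx b_0$, and $g\in Z_{\lambda(c)}$. Define $H$ on $A\times M$ so that all relations hold only of good pairs, and on good pairs:

- $R\in\sigma$ holds if the $M$-components have a type in $R^K$ and, when $R\in\sigma'$, the $A$-components satisfy $R$;
- the label of $(g,c)$ is $\lambda(c)$.

This is an instance of the construction in Section 5.1. We claim that the required query is
$$\bigvee_{t\in U\cap P_x^K}\big(Z_{\lambda(t)}x\wedge\psi^t(x)\big).$$

Given $D,\lambda,r,h$, realise a corresponding solution in $M$, and let $b_0$ be the image of $r$. Together with $h$, this gives a homomorphism $D\to H$ sending $r$ to $(a,b_0)$. So the disjunct for $\mathrm{tp}(b_0)$ holds.

Conversely, suppose $(a,b_0)$ is good and satisfies $\psi$ in $H$. Pairs that are not good occur in no fact, so $H$ retracts onto its good part. Hence $\psi$ holds at $(a,b_0)$ in a finite substructure $D$ of the good part. The second projection gives a solution of $D$, so $\chi$ holds too. The first projection is the required homomorphism. ∎

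## 6. Eliminating the bisimulation quantifier

We now prove Theorem 3.1. By (G1), fix a system for $\phi$ with initial state $q_0$. We may assume that all its priorities are at least 2. Then $B\models\phi$ if and only if Eve wins from $(b,q_0)$, for any $b\in B$.

### 6.1. Making the game local

A *tree of blocks* is obtained from one initial element by attaching finite structures, called *child blocks*, to it, and continuing in the same way at every new element. A block shares just one element, its *root*, with what was built before it. Every element has at least one child block.

A constraint can refer to the whole of such a tree. We first replace it by conditions on single blocks.

Let $\delta_q$ be a constraint, with template $K_q$ from Lemma 4.4. Say that $s\in K_q(1)$ *demands* $p$ if $s$ violates the condition for $\neg Z_p$. In this subsection a *solution* refers only to the conditions for $\sigma$, $U$ and $\approx$. A finite structure satisfies $\delta_q(u)$ under $N$ if and only if it has a solution $t$ such that $t(u)\in P_x^{K_q}$, and $(v,p)\in N$ whenever $t(v)$ demands $p$.

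Add states $(q,s)$ of priority 0, for $s\in K_q(1)$. Replace $\delta_q$ by the query $\bigvee_{s\in P_x^{K_q}}Z_{(q,s)}x$. Using Lemma 4.5, let $\delta_{(q,s)}(x)$ be a constraint that says, on finite structures:

> there is a solution $t$ with $t(x)=s$ such that each $v$ belongs to $Z_{(q,t(v))}$, and to $Z_p$ for every $p$ demanded by $t(v)$.

Do this for all such $q$. Call the old states *existential* and the added states *universal*. The formulas of existential states are now queries, and those of universal states are constraints.

On a tree of blocks we also consider the *local game* of the new system. At $(b,p)$, a block $D\ni b$ is chosen, by Eve if $p$ is existential and by Adam otherwise. Eve then chooses a valuation $N$ on $D$ with $D,N\models\delta_p(b)$, and Adam chooses a member of $N$.

**Lemma 6.1.**

1. *If $B\models\phi$, then Eve wins the game of the new system on $B$ from every $(b,q_0)$.*
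2. *If $B$ is a tree of blocks and Eve wins the local game from some $(b,q_0)$, then $B\models\phi$.*

*Proof.* For part 1, Eve follows a winning strategy for the old game. Suppose it chooses $N$ at $(b,q)$, where the old $\delta_q$ is a constraint. By compactness there is a map $s:B\to K_q(1)$ such that $s(b)\in P_x^{K_q}$, all its demands lie in $N$, and every finite substructure has a solution with these 1-types.

Eve moves to $(b,(q,s(b)))$. From then on she offers all positions $(v,(q,s(v)))$ and all demanded positions. Either Adam eventually picks a member of $N$, and the old play resumes, or the priority stays 0 forever.

For part 2, Eve simulates a winning local strategy in the old game. Her moves for queries remain valid in $B$ by Lemma 2.1. Consider $(b,q)$, where the old $\delta_q$ is a constraint. Her local strategy offers some $(b,(q,s))$ with $s\in P_x^{K_q}$.

Starting there, explore all blocks outwards from $b$. Each block is entered at its element nearest to $b$, in some state $(q,s')$. When Adam chooses that block, Eve's answer provides a solution of it with 1-type $s'$ at the entry point. It also provides continuations of the play to all other elements of the block. These solutions agree at shared elements, so they amalgamate over every finite connected union of blocks.

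Let $N$ consist of all their demands. Every finite substructure containing $b$ lies, with its facts, in such a union. So $B,N$ satisfies the old $\delta_q(b)$, and Eve plays $N$. Each member of $N$ is reached by a continuation consistent with her local strategy, passing only through priority 0 on the way. Hence she wins. ∎

### 6.2. Profiles and safe blocks

A *summary* is a triple $(p,k,p')$ of a state, a priority and a state. It describes a nonempty path from state $p$ to state $p'$ whose largest priority after the first position is $k$.

A *trace* through sets of summaries $\Delta_1,\Delta_2,\dots$ is a sequence $(p_{i-1},k_i,p_i)\in\Delta_i$, for $i\ge1$. It is *good* if $\limsup k_i$ is even.

A *profile* $\pi=(S,\Lambda)$ consists of a set $S$ of states and a set $\Lambda$ of summaries between states in $S$, such that all traces through $\Lambda,\Lambda,\dots$ are good. A *label* $(S,\Lambda,\Delta)$ is a profile together with a set $\Delta$ of summaries ending in $S$. Informally, $S$ contains the states from which Eve claims to win at an element, $\Lambda$ bounds the loops at that element, and $\Delta$ bounds the paths to it from the root of its block.

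Fix a profile $\pi=(S_\pi,\Lambda_\pi)$ and a labelled structure $D$ with root $r$. Write $(S_v,\Lambda_v,\Delta_v)$ for the label of $v$.

The *block game* has positions $(v,(p_0,k,p))$. Eve loses immediately if the summary is not in $\Delta_v$, or if $v=r$ and it is not in $\Lambda_\pi$. Otherwise Adam chooses one of two moves.

- *Loop.* He picks $(p,k',p')\in\Lambda_v$. The move emits $k'$ and leads to $(v,(p_0,\max(k,k'),p'))$.
- *Step*, allowed if $p$ is universal. Eve picks $N$ with $D,N\models\delta_p(v)$, and Adam picks $(v',p')\in N$. The move emits $\Omega(p')$ and leads to $(v',(p_0,\max(k,\Omega(p')),p'))$.

Eve wins an infinite play if the emitted priorities satisfy the parity condition. Let
$$E_{p_0}=\{(v,p):\text{Eve wins from }(v,(p_0,\Omega(p),p))\}.$$
All of Eve's obligations in this game are constraints, including the test at $r$, since constraints may contain inequalities. By (G3), the valuation $E_{p_0}$ is defined by constraints with parameter $r$.

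Call $(D,r)$ *$\pi$-safe* if $D,E_{p_0}\models\delta_{p_0}(r)$ for every universal $p_0\in S_\pi$. This is a constraint. For existential $p_0\in S_\pi$, call $(D,r)$ a *$p_0$-witness* if it is $\pi$-safe and $D,E_{p_0}\models\delta_{p_0}(r)$.

### 6.3. The forgetting game

Let $A$ be a $\sigma'$-structure. The *forgetting game* on $A$ has positions $(a,\pi)$. Eve chooses a set $Z_\ell\subseteq A$ for each label $\ell$, subject to two conditions.

- **(□)** Every finite substructure $D\ni a$, with the relations outside $\sigma'$ left empty, has a labelling $\lambda$ such that $v\in Z_{\lambda(v)}$ for all $v$ and $(D,a)$ is $\pi$-safe.
- **(◇)** For every existential $p_0\in S_\pi$ there are a $p_0$-witness $(D,r)$, with labelling $\lambda$, and a $\sigma'$-homomorphism $h:D\to A$ such that $h(r)=a$ and $h(v)\in Z_{\lambda(v)}$ for all $v$.

Adam picks a label $\ell=(S,\Lambda,\Delta)$ and $a'\in Z_\ell$. The move emits $\Delta$ and leads to $(a',(S,\Lambda))$. Eve wins an infinite play if all traces through the emitted sequence are good. This objective is $\omega$-regular.

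Condition (□) is a constraint: quantify the labelling existentially and apply Lemma 2.1.

Condition (◇) is a query by Proposition 5.2. To apply the proposition, extend each label by a set of states, so that the extra components describe a valuation $N$. Take $\psi$ to be $\delta_{p_0}$ under $N$. Take $\chi$ to say that the block is $\pi$-safe and $N\subseteq E_{p_0}$.

Both conditions are positive in the $Z_\ell$. By (G2), we can compute a sentence $\theta\in\mathrm{UNFP}^+[\sigma']$ saying that Eve wins from some $(a,\pi)$ with $q_0\in S_\pi$. The next two lemmas complete the proof of Theorem 3.1.

**Lemma 6.2.** *If $A$ is $\sigma'$-bisimilar to a model $B$ of $\phi$, then $A\models\theta$.*

*Proof.* In the game of the new system on $B$, fix a positional strategy $N(b,p)$ for Eve that wins from her whole winning region. Let $S_b$ be the set of states in which she wins at $b$. By Lemma 6.1, $q_0\in S_b$.

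Let $\Delta(b,b')$ be the set of summaries of paths that follow this strategy from a winning position at $b$ to a position at $b'$. Put
$$\pi_b=(S_b,\Delta(b,b)),\qquad \ell(b,b')=(S_{b'},\Delta(b',b'),\Delta(b,b')).$$
Any trace through sets $\Delta(b_0,b_1),\Delta(b_1,b_2),\dots$ expands to a play won by Eve, and is therefore good. In particular, $\pi_b$ is a profile.

Let $D$ be finite, and let $g:D\to B$ be a $\sigma$-homomorphism with $g(r)=b$. Label each $v$ by $\ell(b,g(v))$. In the block game for $\pi_b$, Eve wins from every position $(v,(p_0,k,p))$ whose summary is in $\Delta(b,g(v))$. She answers steps with the pullback of $N(g(v),p)$, which is legal by Lemma 2.1. Every move preserves the stated property of the position, and infinite plays expand to plays that follow her strategy on $B$. Hence $E_{p_0}$ contains the pullback of $N(b,p_0)$ for every $p_0\in S_b$, and $(D,r)$ is $\pi_b$-safe.

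In the forgetting game, Eve keeps an element $b\sim a$ such that the position is $(a,\pi_b)$. She plays
$$Z_\ell=\{a': a'\sim b'\text{ and }\ell(b,b')=\ell\text{ for some }b'\}.$$
For (□), map $D$ to $B$ using the bisimulation and label it as above. For (◇), take a finite substructure of $B$ in which $N(b,p_0)$ satisfies $\delta_{p_0}(b)$, label it as above, and map it to $A$ using the bisimulation. After Adam's move she continues with a suitable $b'$. All resulting traces are good. ∎

**Lemma 6.3.** *If $A\models\theta$, then $A$ is $\sigma'$-bisimilar to a model of $\phi$.*

*Proof.* Fix a winning strategy from $(a_0,\pi_0)$, where $q_0\in S_{\pi_0}$. We build a tree of blocks $B$ and a map $h:B\to A$. Each element $b$ carries a partial play that follows the strategy and ends in $(h(b),\pi_b)$. The initial element $b_0$ carries the trivial play.

At $b$, consider the sets $Z_\ell$ chosen by the strategy. Attach a labelled copy of every finite substructure in (□), and a witness for every state in (◇). Extend $h$ by the accompanying maps to $A$. A new element $v$ carries the play extended by Adam's choice of $\lambda(v)$ and $h(v)$.

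The map $h$ is a $\sigma'$-homomorphism, and every finite substructure containing $h(b)$ lifts at $b$. So the graph of $h$ is a $\sigma'$-bisimulation. By Lemma 6.1, it remains to show that Eve wins the local game on $B$ from $(b_0,q_0)$.

She maintains a stack of plays of block games, each following a winning strategy. There is one for each block on the way from $b_0$ down to the current element. If the local game is at $(b,p)$ with $b\ne b_0$, the top play is at a position $(b,(\cdot,\cdot,p))$. She also maintains $p\in S_{\pi_b}$. The stack changes as follows.

- If Adam chooses the block in which $b$ is not the root, she treats this as a step in the top play.
- Otherwise a child block of $b$ is used: Adam's choice if $p$ is universal, and the $p$-witness if $p$ is existential. She plays $E_p$. Adam's answer $(v,p')$ starts a new play at $(v,(p,\Omega(p'),p'))$, which she pushes.
- Whenever the top play is at the root $c$ of its block, she pops it. Its summary belongs to $\Lambda_{\pi_c}$, and she enters this summary as a loop in the play below, if there is one.

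The tests in the block game preserve $p\in S_{\pi_b}$, so Eve is never stuck. An infinite local play falls into one of three cases.

1. The stack is empty infinitely often. Then the play is summarised by a trace through $\Lambda_{\pi_0},\Lambda_{\pi_0},\dots$.
2. Some play on the stack is never popped and receives infinitely many moves. Its emitted priorities are the maxima of consecutive segments of the local play.
3. The height of the stack tends to infinity. Then the final summaries of the plays that are never popped form a trace through the sets $\Delta$ along a branch of $B$. That branch is a winning play of the forgetting game.

In each case the parity condition holds. ∎

## 7. Guarded negation

### 7.1. Positive results

Let $\sigma_g\subseteq\sigma$ be the set of relations allowed as guards. The *incidence structure* $A^\dagger$ has the elements of $A$, marked by a predicate $\mathit{El}$, and one node for each fact $R\bar a$ with $R\in\sigma_g$. That node is marked by $T_R$ and is linked to $a_i$ by a binary relation $E_{R,i}$. The relations in $\sigma\setminus\sigma_g$ are kept on the elements. Write $\sigma^\dagger$ for the resulting signature.

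Define $\mathrm{GNFP}^+[\sigma,\sigma_g]$ to consist of the $\mathrm{UNFP}^+[\sigma^\dagger]$ sentences, evaluated in $A^\dagger$. It contains every GNFP sentence with guards from $\sigma_g$. Indeed, a negation guarded by an $R$-atom becomes a unary negation at the node for that atom, and a guarded fixpoint becomes a monadic fixpoint on nodes.

*Uniform modal interpolation* is uniform interpolation for subsignatures containing $\sigma_g$, with consequents that also take their guards from $\sigma_g$.

**Theorem 7.1.** *The logic $\mathrm{GNFP}^+$ has decidable satisfiability and effective uniform modal interpolation.*

*Proof.* Let $\mathrm{Ax}_\sigma$ be the unary negation sentence stating that:

- $\mathit{El}$ and the $T_R$ partition the domain;
- each $E_{R,i}$ leads from $T_R$ to $\mathit{El}$ and is total on $T_R$;
- all other relations hold only on $\mathit{El}$.

In a model $C$ of $\mathrm{Ax}_\sigma$, let $\equiv_0$ be the least equivalence relation that identifies any two $E_{R,i}$-successors of the same node. Extend it to $\equiv$ by also identifying two $T_R$-nodes whose $i$-th successors are $\equiv_0$-equivalent for every $i$.

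The relation $\equiv$ is defined by a query, using a least fixpoint with a parameter. This query mentions only symbols of $\sigma_g^\dagger$. The quotient $C/{\equiv}$ is isomorphic to an incidence structure, and on incidence structures $\equiv$ is equality.

For each $\phi$ we can compute $\phi^\equiv\in\mathrm{UNFP}^+$ such that $C\models\phi^\equiv$ if and only if $C/{\equiv}\models\phi$. To do so:

- replace $=$ by $\equiv$;
- read relation symbols and $\mathbf{fin}$-variables up to $\equiv$, so that for example $Xx$ becomes $\exists y\,(x\equiv y\wedge Xy)$;
- under each $\forall X$, add the disjunct $\exists yz\,(y\equiv z\wedge Xy\wedge\neg Xz)$.

Correctness is an induction on formulas. For $\mathbf{fin}$, a finite set of classes corresponds to a finite set of representatives.

Thus $\phi$ is satisfiable in an incidence structure if and only if $\mathrm{Ax}_\sigma\wedge\phi^\equiv$ is satisfiable. This is decidable by Theorem 3.2.

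Given $\sigma_g\subseteq\sigma'\subseteq\sigma$, let $\theta$ be the uniform interpolant of $\mathrm{Ax}_\sigma\wedge\phi^\equiv$ for $(\sigma')^\dagger$. On incidence structures $\phi$ entails $\theta$. Suppose $\phi$ entails $\psi\in\mathrm{GNFP}^+[\sigma'',\sigma_g]$, where $\sigma\cap\sigma''\subseteq\sigma'$. Passing to quotients gives
$$\mathrm{Ax}_\sigma\wedge\phi^\equiv\ \models\ \mathrm{Ax}_{\sigma''}\to\psi^\equiv.$$
Hence $\theta$ entails the right-hand side. On incidence structures this says that $\theta$ entails $\psi$. ∎

### 7.2. Failure when guards are forgotten

Write GF for the guarded fragment of first-order logic.

**Theorem 7.2.** *There are a GF sentence $\phi$ and a subsignature $\sigma'$ with the following property. Let $\theta$ be any property of $\sigma'$-structures that is a uniform interpolant of $\phi$ with respect to GF consequents. Then it is undecidable whether a given GF sentence entails $\theta$. Hence no logic that effectively contains GF and has decidable entailment has uniform interpolation.*

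*Proof.* Fix a Turing machine with an undecidable language. The nonempty strings that are not accepting computation histories form a context-free language $L\subseteq\Gamma^+$ [HU79]. It is undecidable whether $w\Gamma^*\subseteq L$ for a given nonempty $w$: take $w$ to be an initial configuration followed by a separator. Fix a grammar for $L$ in Greibach normal form, with start symbol $Y_0$.

Let $\sigma'$ consist of binary symbols $E_a$ for $a\in\Gamma$, and unary symbols $S$ and $T$. The sentence $\phi$ is the conjunction of
$$\exists x\,\big(Sx\wedge(Ix\vee\exists y\,(N_{Y_0}xy\wedge Ty))\big),\qquad \forall x\,\Big(Ix\to\bigvee_a\exists y\,(E_axy\wedge Iy)\Big)$$
and, for each nonterminal $Y$,
$$\forall xy\,\Big(N_Yxy\to\bigvee_{\rho=(Y\to aY_1\dots Y_m)}\exists z_0\dots z_m\,\big(G_\rho xy\bar z\wedge E_axz_0\wedge\bigwedge_{i=1}^mN_{Y_i}z_{i-1}z_i\wedge z_m=y\big)\Big).$$

Let $\phi_w$ be a GF sentence, with a fresh unary predicate, saying that some path from $S$ begins with $w$ and then either reaches $T$ or continues forever. We claim that $\phi_w\models\theta$ if and only if $w\Gamma^*\subseteq L$.

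If the inclusion holds, the $\sigma'$-reduct of any model of $\phi_w$ expands to a model of $\phi$. So it satisfies $\theta$.

Otherwise take $u\in w\Gamma^*\setminus L$ of length $n$. Let $P_u$ be the path on $\{0,\dots,n\}$ labelled by $u$, with $S=\{0\}$ and $T=\{n\}$. It expands to a model of $\phi_w$. Using fresh unary predicates, write a GF sentence $\eta_u$ saying that these predicates describe a $\sigma'$-homomorphism $h$ to $P_u$.

In a model of $\phi\wedge\eta_u$, the set $I$ is empty, since paths have bounded length. Induction on $n-h(x)$ shows that $N_Yxy$ implies that $h(x)<h(y)$ and that $Y$ derives the factor of $u$ between these positions. This gives $u\in L$, a contradiction.

So $\phi\models\neg\eta_u$, and therefore $\theta\models\neg\eta_u$. Since $P_u$ expands to a model of $\eta_u$, it does not satisfy $\theta$. ∎

## 8. Conclusions

The width bound in the uniform interpolation theorems for UNFP and GNFP can be removed by enlarging the logics, while keeping decidability and closure under negation and fixpoints. Keeping the guard relations is a necessary restriction: if they may be forgotten, no decidable enlargement suffices.

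Several questions remain. Our constructions are effective, but they give no elementary bound on the size of interpolants or on the cost of satisfiability testing. We have not shown that $\mathrm{UNFP}^+$ is the least extension of UNFP closed under bisimulation quantifiers. Finally, our results concern entailment over all structures, and we have not treated entailment over finite structures.
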